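\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\n}{\mathbf n}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\aop}{\mathsf a}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\title{Convergence of the Mayer series for quantum gases\\ with stable Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Mayer series of a continuous gas of bosons and fermions converges at small fugacity whenever the pair potential has an integrable tail and the Hamiltonian $T+\lambda V$ is stable for some $\lambda>1$. The potential need not be stable in the classical sense. At low temperature the radius of convergence is at least $e^{-\beta B}$ divided by a power of $\beta$, where $B$ is the maximal \emph{quantum} binding energy per particle, and this exponential rate is exact. As an example we treat electrons and nuclei with a Coulomb interaction screened to a power law.
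\end{abstract}

\section{Introduction}

The Mayer series, that is, the expansion of the pressure in powers of the fugacity $z$, is the basic tool in the study of dilute gases. Its convergence, uniformly in the volume, shows that there is a gas phase and justifies the virial equation of state. One would like to deduce it from the two hypotheses that make thermodynamics possible: the energy is bounded below by a constant times the number of particles, and the potential is integrable at infinity.

For classical particles this was done by Penrose \cite{Pe} and Ruelle \cite{Ru}. By \cite{PY} the radius of convergence is at least of order $\beta^{-1}e^{-\beta B_{\rm cl}}$ at large inverse temperature $\beta$, where $B_{\rm cl}$ is the best constant in the pointwise inequality $V\ge -B_{\rm cl}N$. Jansen \cite{J} showed, for a class of finite range potentials, that this exponential rate is exact for the finite volume series.

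For quantum particles the series goes back to \cite{KU}, and the first convergence proof is due to Ginibre \cite{G1,G2}, who represented the gas as a classical gas of Brownian loops. His bounds were improved in \cite{PU}, and the same representation is used in the recent work \cite{GSS}. All these papers assume $B_{\rm cl}<\infty$. This is not the natural hypothesis for a quantum system. Electrons and nuclei have $B_{\rm cl}=\infty$, and their stability \cite{DL} comes from the kinetic energy and the Pauli principle. Even when $B_{\rm cl}$ is finite, it ignores the zero point motion and can be much larger than the true binding energy per particle.

The exception is the work of Brydges and Federbush, who treated potentials of finite range \cite{BrF1} and with exponential decay \cite{BrF2}. Assuming that the operator $T+4V$ is stable, together with a technical condition, they proved that the correlation functions have an infinite volume limit at low density and cluster exponentially. This covers matter with Yukawa forces. For classical particles the restriction to exponential decay in expansions of this type was removed in \cite{Re}. To our knowledge it has remained open whether stability of a quantum Hamiltonian gives convergence for general integrable tails, whether the factor $4$ can be reduced, and how far the convergence extends at low temperature.

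In this paper we answer these questions. We allow any integrable tail, hard cores and Coulomb singularities, and we replace $4$ by any number larger than $1$. We show that the series converges for $|z|\le c\beta^{-k}e^{-\beta B}$ when $\beta\ge1$. Here $k$ depends only on the dimension, and $-B$ is the infimum of the quantum ground state energy per particle. We also show that $B$ cannot be replaced by a smaller number.

The proof rewrites the gas as a system of polymers with a hard core and a long range pair interaction of no definite sign. Classical polymer systems of this kind were treated in \cite{Pr} by means of the tree graph identity of \cite{BrF3,BaF}, whose interpolated potentials inherit stability. Here the interactions between polymers are operators and we need the identity to preserve an operator inequality. The smallness of the polymer weights is then obtained from the three lines theorem in the coupling constant. Interpolation estimates and the domination of fermionic by bosonic path measures already appear in \cite{BrF1}. Blocking combined with analyticity in the couplings was used for lattice ground states in \cite{Y}.

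The paper is organized as follows. Section 2 contains the model and the two theorems. Theorem 1 is proved in section 3. Subsections 3.1 and 3.2 set up the path integral and the polymer representation, subsection 3.3 contains the main estimate, and subsections 3.4 and 3.5 sum the expansion. Theorem 2 is proved in section 4. Section 5 gives examples.

\section{Quantum gas: notations and results}

\subsection{The model}

The particles move in $\R^d$, $d\ge1$, and belong to $q$ species. Different spin states count as different species. Species $\sigma$ is bosonic or fermionic, has mass $m_\sigma>0$, and carries a constant energy $u_\sigma\ge0$, with $\min_\sigma u_\sigma=0$. The $u_\sigma$ allow for different chemical potentials. We write $m_-$ and $m_+$ for the smallest and the largest mass.

Given particle numbers $\n=(n_1,\dots,n_q)$, we put $N=\sum n_\sigma$ and $\n!=\prod n_\sigma!$, and we denote by $\sigma_i$ the species of particle $i$. Let $S_\n$ be the group of permutations preserving the species, and let $\eta(\pi)$ be the product of the signs of $\pi$ on the fermionic species. For an open set $\Lambda\subset\R^d$ the Hilbert space is
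\[
\HH_\n(\Lambda)=\{\Psi\in L^2(\Lambda^N):\ \Psi\circ\pi=\eta(\pi)\Psi\ \text{ for all }\pi\in S_\n\}.
\]
The Hamiltonian is $H=T+V$, with Dirichlet boundary conditions and
\[
T=-\sum_{i=1}^N\frac{\Delta_i}{2m_{\sigma_i}},\qquad
V=\sum_{i=1}^Nu_{\sigma_i}+\sum_{1\le i<j\le N}v_{\sigma_i\sigma_j}(x_i-x_j).
\]
The potentials $v_{\sigma\sigma'}(x)=v_{\sigma'\sigma}(-x)$ are measurable, with values in $\R\cup\{+\infty\}$. We make three assumptions.

\medskip\noindent
{\bf (A1)} The negative parts $v^-_{\sigma\sigma'}$ are in the Kato class: for a Brownian motion $\omega$, $\sup_x\mathbb E_x\int_0^tv^-_{\sigma\sigma'}(\omega(s))\,ds\to0$ as $t\to0$.

\medskip\noindent
This allows bounded functions, and $1/|x|$ if $d\ge2$. Nothing is required of the positive parts at short distance. We define $H$ by its quadratic form on the functions in $H^1_0(\Lambda^N)\cap\HH_\n(\Lambda)$ with finite potential energy. If hard cores make this domain non dense, we set $e^{-\beta H}=0$ on its orthogonal complement.

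\medskip\noindent
{\bf (A2)} There are $R_0\ge1$ and a non increasing $\psi:[R_0,\infty)\to(0,\infty)$ such that $|v_{\sigma\sigma'}(x)|\le\psi(|x|)$ for $|x|\ge R_0$, and $\int_{R_0}^\infty\psi(r)r^{d-1}dr<\infty$.

\medskip\noindent
For $\lambda>0$ let $B(\lambda)\in[0,\infty]$ be the smallest number such that
\begin{equation}\label{stab}
T+\lambda V\ge -B(\lambda)N\quad\text{as forms on }\HH_\n(\R^d),\text{ for all }\n .
\end{equation}

\noindent
{\bf (A3)} $B(\lambda_0)<\infty$ for some $\lambda_0>1$.

\medskip\noindent
Equivalently, the gas remains stable if all the masses are slightly increased. Since $T\ge0$, (A3) also holds for smaller values of $\lambda_0$, and we take $\lambda_0\le2$. The function $B(\lambda)$ is convex, being a supremum of affine functions. The number
\[
B=B(1)
\]
is the maximal binding energy per particle.

For bounded $\Lambda$ the partition function and the Gibbs expectations are
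\[
\Xi_\Lambda(\beta,z)=\sum_\n z^N\Tr_{\HH_\n(\Lambda)}e^{-\beta H},\qquad
\langle O\rangle_\Lambda=\frac1{\Xi_\Lambda}\sum_\n z^N\Tr_{\HH_\n(\Lambda)}\big(Oe^{-\beta H}\big).
\]
The Taylor series of $|\Lambda|^{-1}\log\Xi_\Lambda$ at $z=0$ is the Mayer series. We denote its radius of convergence by $R_\Lambda(\beta)$.

\subsection{Results}

Recall that $\Lambda\to\R^d$ in the sense of van Hove if, for every $h>0$, the volume of the $h$-neighborhood of $\partial\Lambda$ is $o(|\Lambda|)$. We write $\Lambda\uparrow\R^d$ if $\Lambda$ eventually contains every ball. The creation and annihilation operators of species $\sigma$ are $\aop_\sigma^*$ and $\aop_\sigma$.

\begin{theorem}\label{th1}
Assume (A1)--(A3). There is $c>0$, independent of $\beta$, such that the following holds for all $\beta>0$ and all complex $z$ with
\begin{equation}\label{radius}
|z|\le r(\beta):=\frac{c\,\beta^{d/2}}{(1+\beta)^{2^{d+1}+2d}}\;e^{-\beta B}.
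\end{equation}
\begin{itemize}
\item[(i)] For every bounded open $\Lambda$, the series $\Xi_\Lambda(\beta,z)$ and the Mayer series converge absolutely. In particular $\Xi_\Lambda(\beta,z)\ne0$.

\item[(ii)] Along every van Hove sequence, $|\Lambda|^{-1}\log\Xi_\Lambda$ converges uniformly in $z$ to the same series $\sum_{N\ge1}b_Nz^N$, and $\sum_N|b_N|r(\beta)^N\le1$.

\item[(iii)] For bounded, compactly supported $f_j,h_j$, the reduced density matrices
\[
\langle\aop^*_{\sigma_1}(f_1)\cdots\aop^*_{\sigma_k}(f_k)\,\aop_{\sigma_k}(h_k)\cdots\aop_{\sigma_1}(h_1)\rangle_\Lambda
\]
converge uniformly in $z$ as $\Lambda\uparrow\R^d$, to limits independent of the sequence. Moreover there is $\kappa_\beta>0$ such that, if $|f|,|h|\le1$ are supported in two unit cubes at distance $D$, then $|\langle\aop^*_\sigma(f)\aop_\sigma(h)\rangle_\Lambda|\le C_d\,e^{-\kappa_\beta D}$ for all $\Lambda$.
\end{itemize}
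\end{theorem}

The next theorem shows that the constant $B$ in \eqref{radius} is optimal. It is the quantum counterpart of the result of \cite{J} quoted above.

\begin{theorem}\label{th2}
Assume (A1)--(A3), and let $\Lambda$ range over cubes. Then
\begin{equation}\label{sharp}
\lim_{\beta\to\infty}\frac1\beta\log\,\inf_\Lambda R_\Lambda(\beta)=-B .
\end{equation}
If moreover $\limsup_{|\Lambda|\to\infty}|\Lambda|^{-1}\log\Xi_\Lambda(1,z)<\infty$ for every $z>0$, then \eqref{sharp} also holds with $\limsup_{|\Lambda|\to\infty}$ in place of $\inf_\Lambda$.
\end{theorem}

\noindent{\bf Remarks.}
1. Write $z=e^{\beta\mu}$. By theorem 1, every fixed chemical potential $\mu<-B$ lies in the analytic gas phase once the temperature is low enough, whatever bound states the particles form. Since $b_1=\sum_\sigma e^{-\beta u_\sigma}(m_\sigma/2\pi\beta)^{d/2}>0$, the virial series also has a positive radius of convergence at every temperature.

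2. The extra hypothesis in theorem 2 says that the pressure is finite. It is automatic if all species are fermionic, because $H\ge(1-1/\lambda_0)T-B(\lambda_0)N$.

3. We do not treat the borderline case in which $B(\lambda)$ is finite only for $\lambda\le1$, nor the unscreened Coulomb potential, which violates (A2). The power of $\beta$ in \eqref{radius} is not optimized. For non negative integrable potentials the prefactor in \cite{PU} is better.

\section{Proof of theorem 1}

We divide space into large cells and sort the Feynman--Kac paths by the maximal number of particles that each cell contains in the course of time. An upper bound on these numbers is a symmetric constraint on the configuration, so it respects both the statistics and \eqref{stab}. It also makes the interaction between distant cells a bounded operator.

We fix $\beta$ and all the parameters at once. Let
\[
\varepsilon=\frac{\lambda_0-1}{2(1+\beta)},\qquad \lambda=1+2\varepsilon,\qquad p=1+\varepsilon,\qquad
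\delta=1-\frac p\lambda,\qquad \theta=1-\frac1p .
\]
For $a,b\in\Z^d$ with $|a-b|_\infty\ge2$ let $J_{ab}=\psi(R_0(|a-b|_\infty-1))$. By (A2), $\sum_bJ_{ab}$ is finite. Put
\begin{gather}
F=3^d+\beta\sum_bJ_{ab},\qquad e^L=8e^{3^d+4}F,\qquad \kappa=L/\theta,\label{par1}\\
\ell^2=R_0^2+\frac{8\beta}{m_-}\big(2^{d+1}\kappa+\log 4d\big),\qquad
\rho=1+\Big(\frac{m_+\ell^2}{\delta\beta}\Big)^{d/2},\label{par2}\\
r_0=\frac1{16q^2\rho}\exp\big\{-\beta B(\lambda)/\lambda-2^{d+1}L\big\}.\label{par3}
\end{gather}
By convexity, $\beta B(\lambda)\le\beta B+B(\lambda_0)$. With constants $C$ independent of $\beta$, each of $e^L$, $1/\theta$, $1/\delta$ is at most $C(1+\beta)$. Hence $\ell^2\le C(1+\beta)^3$ and $\rho\le C(1+\beta)^{2d}\beta^{-d/2}$. It follows that $r_0\ge r(\beta)$ for a suitable $c$, and it is enough to prove the theorem with $r_0$ in place of $r(\beta)$.

Until subsection 3.5, all series in $z$ are formal. We use the submultiplicative norm $\|\sum c_Nz^N\|=\sum|c_N|r_0^N$.

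\subsection{Path integrals}

The \emph{cell} $a\in\Z^d$ is the open cube $\ell(a+(0,1)^d)$. For a finite set $X\subset\Z^d$, $D(X)$ denotes the closure of the union of its cells. If $|a-b|_\infty\ge2$, every pair potential between points of the cells $a$ and $b$ is at most $J_{ab}$ in modulus.

To obtain the density matrices together with the pressure we insert a source. Fix a finite set $G\subset\Z^d$, and bounded kernels $Y_\sigma(x,y)$ supported in $D(G)\times D(G)$, with
\begin{equation}\label{schur}
\sup_x\int|Y_\sigma(x,y)|dy\le1,\qquad \sup_y\int|Y_\sigma(x,y)|dx\le1 .
\end{equation}
The operator $K=\bigotimes_{i=1}^N(1+Y_{\sigma_i})$ has norm at most $2^N$. Set
\[
\Xi_\Lambda(z,Y)=\sum_\n z^N\Tr_{\HH_\n(\Lambda)}\big(e^{-\beta H}K\big).
\]
The partition function corresponds to $G=\emptyset$ and $Y=0$.

Let $W^\sigma_{x,y}$ be the Wiener measure on paths $[0,\beta]\to\Lambda$ from $x$ to $y$, normalized so that its total mass is the Dirichlet kernel of $e^{\beta\Delta/2m_\sigma}$. Define a complex measure on families $\omega=(\omega_1,\dots,\omega_N)$ of paths by
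\begin{equation}\label{nu}
\nu_\n(d\omega)=\frac1{\n!}\sum_{\pi\in S_\n}\eta(\pi)\int dx\,dy\prod_{i=1}^N
\big[\delta_0(y_i-x_{\pi(i)})+Y_{\sigma_i}(y_i,x_{\pi(i)})\big]W^{\sigma_i}_{x_i,y_i}(d\omega_i),
\end{equation}
where $\delta_0$ is the Dirac mass. The Feynman--Kac formula reads
\begin{equation}\label{FK}
\Tr_{\HH_\n(\Lambda)}\big(e^{-\beta H}K\big)=\int e^{-A(\omega)}\nu_\n(d\omega),\qquad A(\omega)=\int_0^\beta V(\omega(t))\,dt .
\end{equation}
It holds for any potential whose negative part is in the Kato class \cite{S2}. Arbitrary positive parts, including the value $+\infty$, are reached by monotone convergence of forms \cite{S1}. The Kato condition also implies that $\exp\{C\int V^-dt\}$ is $|\nu_\n|$-integrable for every $C$, since the corresponding heat kernel is bounded \cite{S2}. This justifies the uses of dominated convergence below.

We will need complex potentials acting on several groups of particles, with no symmetry between the groups.

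\begin{lemma}\label{complex}
Let $\nu=\nu_{\n^1}\times\dots\times\nu_{\n^k}$ and $\HH=\bigotimes_j\HH_{\n^j}(\Lambda)$, and let $N$ be the total number of particles. Let $U=U_1+iU_2$ be a function on $\Lambda^N$, invariant under $\prod_jS_{\n^j}$, with $U_1^-$ in the Kato class and $|U_2|\le C(1+|U_1|)$. The value $U=+\infty$ is allowed. Then
\[
\Big|\int e^{-\int_0^\beta U(\omega(t))dt}\,\nu(d\omega)\Big|\le2^N\Tr_\HH e^{-\beta(T+U_1)} .
\]
\end{lemma}

\begin{proof}
Suppose first that $U$ is bounded and continuous, and let $t=\beta/2n$. Approximating the time integral by Riemann sums, the integral on the left is the limit of $\Tr_\HH[(e^{-tT}e^{-tU})^{2n}K]$. Since $e^{-itU_2}$ is unitary, H\"older's inequality for Schatten norms bounds the modulus of this trace by
\[
2^N\|e^{-tT}e^{-tU_1}\|_{2n}^{2n}=2^N\Tr_\HH\big(e^{-2tT}e^{-2tU_1}\big)^n .
\]
The last trace tends to $\Tr_\HH e^{-\beta(T+U_1)}$.

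By Feynman--Kac, both sides of the inequality are path integrals. It extends to bounded measurable $U$ by bounded almost everywhere approximation, because the law of $\omega(t)$ is absolutely continuous for $0<t<\beta$. It extends to general $U$ by truncating $U_1$ and $U_2$ and using dominated convergence.
\end{proof}

A \emph{profile} is a finitely supported function $M:\Z^d\to\{0,1,2,\dots\}$. We write $|M|=\sum_aM_a$ and $D(M)=D(\supp M)$. The profile of a family of paths is
\[
M(\omega)_a=\max_{0\le t\le\beta}\#\{i:\ \omega_i(t)\text{ is in the cell }a\}.
\]
Almost every path spends zero time on the boundaries of the cells. Hence, by continuity, all the paths of $\omega$ lie in $D(M(\omega))$ almost surely. Since cells are open, the maximum above is attained on a set of times of positive measure.

\begin{lemma}\label{free}
(a) If $U\ge0$ is $S_\n$-invariant and equals $+\infty$ almost everywhere outside $D(X)^N$, then $\Tr_{\HH_\n(\Lambda)}e^{-\beta(\delta T+U)}\le(2q\rho)^Ne^{|X|}$.

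(b) For every profile $M$,
\[
|\nu_\n|\big(M(\omega)=M\big)\le e^{-\kappa|M|}\big(8q\rho\,e^{2^{d+1}\kappa}\big)^Ne^{|\supp M|}.
\]
\end{lemma}

\begin{proof}
Put $\alpha=(m_+/\delta\beta)^{d/2}$, so that $\rho=1+\alpha\ell^d$. Suppose that kernels $\chi_\sigma\ge0$ satisfy
\begin{equation}\label{kern}
\chi_\sigma(x,y)\le Q\alpha,\qquad \int\chi_\sigma(x,y)\,dy\le Q .
\end{equation}
We claim that
\begin{equation}\label{cycle}
Z_\n:=\frac1{\n!}\sum_{\pi\in S_\n}\int_{D(X)^N}\prod_i\chi_{\sigma_i}(x_i,x_{\pi(i)})\,dx\le(2q\rho Q)^Ne^{|X|}.
\end{equation}
Indeed, a cycle of length $j$ contributes at most $\ell^d|X|\alpha Q^j$. Decomposing $\pi$ into cycles, with $w=1/(2q\rho)\le1/2$, we get
\[
\sum_\n(w/Q)^NZ_\n\le\exp\Big\{q\,\alpha\ell^d|X|\sum_{j\ge1}\frac{w^j}{j}\Big\}\le e^{|X|}.
\]
Part (a) follows from Feynman--Kac and \eqref{cycle}, with $Q=1$ and $\chi_\sigma$ the free kernel of $e^{\beta\delta\Delta/2m_\sigma}$.

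For (b), let $\#\omega_i$ be the number of cells visited by $\omega_i$. Then $|M(\omega)|\le\sum_i\#\omega_i$. Stop a Brownian path each time one of its coordinates has moved by $\ell/2$ since the previous stop. Between two stops the path stays in a cube of side $\ell$, so it meets at most $2^d$ cells. By the reflection principle and the strong Markov property, the probability of at least $j$ stops before time $\beta$ is at most $(2d\,e^{-m_-\ell^2/8\beta})^j$. By \eqref{par2} this is at most $(2e^{2^{d+1}\kappa})^{-j}$. Therefore, for one path,
\[
\sup_x\mathbb E_x\,e^{2\kappa\#\omega}\le Q_0:=2e^{2^{d+1}\kappa}.
\]
Let $\chi^0_\sigma(x,y)=\int e^{\kappa\#\omega}\,W^\sigma_{x,y}(d\omega)$. Then $\int\chi_\sigma^0(x,y)dy\le Q_0$. If $\omega'$ and $\omega''$ are the two halves of $\omega$, we have $e^{\kappa\#\omega}\le\frac12(e^{2\kappa\#\omega'}+e^{2\kappa\#\omega''})$. In each of the two terms we integrate out the other half of the path, whose heat kernel is at most $(m_\sigma/\pi\beta)^{d/2}\le\alpha$. This gives $\chi^0_\sigma\le Q_0\alpha$.

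By \eqref{schur}, the kernel of the operator $\chi_\sigma=\chi^0_\sigma(1+|Y_\sigma|)$ satisfies \eqref{kern} with $Q=2Q_0$. Here $|Y_\sigma|$ has kernel $|Y_\sigma(x,y)|$. Taking absolute values in \eqref{nu}, the left side of (b) is at most $e^{-\kappa|M|}Z_\n$ with $X=\supp M$. Now apply \eqref{cycle}.
\end{proof}

\subsection{The polymer representation}

Two different cells $a,b$ are \emph{linked} if $|a-b|_\infty=1$ or if both belong to $G$. A \emph{polymer} is a non zero profile whose support is connected by links. Two profiles are \emph{compatible} if their supports are disjoint and not linked to each other. Every profile $M\neq0$ is, in a unique way, a sum $\gamma_1+\dots+\gamma_k$ of pairwise compatible polymers, which we call its components. The regions $D(\gamma_j)$ are at mutual distance at least $\ell$.

Suppose that $M(\omega)=M$. Each path lies in exactly one $D(\gamma_j)$. In \eqref{nu} the paths $i$ and $\pi(i)$ lie in the same region: either the second starts where the first ends, or these two points are in cells of $G$. Thus $\omega$ splits into groups $\omega^1,\dots,\omega^k$ with $M(\omega^j)=\gamma_j$, and $\pi$ preserves the groups. Accordingly we write
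\[
V=\sum_jV_j+\sum_{i<j}V_{ij},\qquad A=\sum_jA_j+\sum_{i<j}A_{ij},
\]
where $V_j$ is the energy of group $j$, $V_{ij}$ is the interaction of groups $i$ and $j$, and $A_j,A_{ij}$ are their time integrals. When $M(\omega^i)\le\gamma_i$ and $M(\omega^j)\le\gamma_j$ we have, for almost every time,
\begin{equation}\label{Jbound}
|V_{ij}|\le J(\gamma_i,\gamma_j):=\sum_{a\in\supp\gamma_i}\ \sum_{b\in\supp\gamma_j}M_aM_bJ_{ab}.
\end{equation}
There are $\n!/\prod_j\n^j!$ ways of distributing the labels among groups with particle numbers $\n^j$, and $\eta$ is multiplicative. So the contribution of the event $M(\omega)=M$ to $\Xi_\Lambda(z,Y)$ is
\begin{equation}\label{contr}
\sum_{\n^1,\dots,\n^k}z^N\int\prod_{j=1}^k\one_{\{M(\omega^j)=\gamma_j\}}\,e^{-A_j}\,\nu_{\n^j}(d\omega^j)\ \prod_{i<j}e^{-A_{ij}} .
\end{equation}

We define the \emph{activity} $\xi_\Lambda(M)$ by the same formula, with $\prod_{i<j}e^{-A_{ij}}$ replaced by
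\begin{equation}\label{ursell}
\phi^T=\sum_{\mathfrak g}\prod_{\{i,j\}\in\mathfrak g}\big(e^{-A_{ij}}-1\big).
\end{equation}
The sum is over connected graphs on $\{1,\dots,k\}$, and $\phi^T=1$ if $k=1$. Expand $\prod_{i<j}e^{-A_{ij}}$ in \eqref{contr} over all graphs and collect their connected components. Summing over $M$ we obtain
\begin{equation}\label{gas}
\Xi_\Lambda(z,Y)=\sum_{\substack{\{M_1,\dots,M_n\}\\ \text{pairwise compatible}}}\ \prod_{i=1}^n\xi_\Lambda(M_i).
\end{equation}
Here the $M_i$ are arbitrary non zero profiles, and the empty family contributes $1$. Only finitely many terms contribute to each order in $z$.

\subsection{Tree graph inequality for the activities}

For a partition $P$ of $\{1,\dots,k\}$, let $s^P_{ij}$ be $1$ if $i$ and $j$ are in the same block and $0$ otherwise. We use the identity of \cite{BrF3,BaF} in the following form.

\begin{lemma}[Tree graph identity]\label{TGI}
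For every tree $\tau$ on $\{1,\dots,k\}$ there is a probability measure $\mu_\tau$, carried by the convex hull of the arrays $s^P$, such that for all real numbers $A_{ij}$
\[
\phi^T=\sum_\tau\prod_{\{i,j\}\in\tau}(-A_{ij})\int\mu_\tau(ds)\,e^{-\sum_{i<j}s_{ij}A_{ij}}.
\]
\end{lemma}

See \cite{Br} or \cite[Lemma 2]{Pr}. In the explicit formula given there, $s_{ij}$ is a product of factors $t_l+(1-t_l)s^{P_l}_{ij}$ with $t_l\in[0,1]$ and $P_l$ a partition into two blocks. It lies in the stated convex hull because $s^P_{ij}s^{P'}_{ij}$ is the array of the common refinement of $P$ and $P'$.

For $s$ in this convex hull put $V(s)=\sum_jV_j+\sum_{i<j}s_{ij}V_{ij}$, and let $A(s)$ be its time integral. This potential is not symmetric under exchanges between groups, so \eqref{stab} does not apply to it directly. It does apply when the groups are confined to their regions.

\begin{lemma}\label{inherit}
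Let $\Psi\in\bigotimes_j\HH_{\n^j}(\Lambda)$ be in the form domain of $T+\sum_jV_j$. Suppose that $\Psi$ vanishes unless, for each $j$, all particles of group $j$ are in $D(\gamma_j)$. Then
\[
\langle\Psi,(T+pV(s))\Psi\rangle\ge\delta\langle\Psi,T\Psi\rangle-\frac p\lambda B(\lambda)N\|\Psi\|^2 .
\]
\end{lemma}

\begin{proof}
Since $T+pV(s)=\delta T+\frac p\lambda(T+\lambda V(s))$, it suffices to show that $T+\lambda V(s)\ge-B(\lambda)N$ on such $\Psi$. This inequality is affine in $s$, so we may take $s=s^P$. Then $T+\lambda V(s)$ is the sum, over the blocks $I$ of $P$, of the full Hamiltonians $T_I+\lambda V_I$ of the particles of the groups in $I$.

Fix $I$, freeze all the other variables, and put $\n^I=\sum_{j\in I}\n^j$. Sum $\eta(\pi)\Psi\circ\pi$ over coset representatives of $\prod_{j\in I}S_{\n^j}$ in $S_{\n^I}$. The result belongs to $\HH_{\n^I}(\R^d)$. The summands have disjoint supports, because the regions $D(\gamma_j)$ are at positive distance. So the squared norm and the energy are both multiplied by the number of cosets, and \eqref{stab} gives $T_I+\lambda V_I\ge-B(\lambda)N_I$ on $\Psi$, where $N_I$ is the number of particles in the block. Summing over $I$ proves the lemma.
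\end{proof}

\begin{proposition}\label{main}
Let $M$ have components $\gamma_1,\dots,\gamma_k$. For all $\Lambda$ and all $Y$ satisfying \eqref{schur},
\begin{equation}\label{majorant}
\|\xi_\Lambda(M)\|\le\bar\xi(M):=\big(2e^{2-L}\big)^{|M|}\sum_\tau\prod_{\{i,j\}\in\tau}\beta J(\gamma_i,\gamma_j),
\end{equation}
where the sum is over trees on $\{1,\dots,k\}$.
\end{proposition}

\begin{proof}
Insert lemma \ref{TGI} in the definition of $\xi_\Lambda(M)$. Fix $\tau$, $s$ and the non zero particle numbers $\n^j$. Write $X=\supp M$, $\nu=\prod_j\nu_{\n^j}$ and $J_\tau=\prod_{\{i,j\}\in\tau}\beta J(\gamma_i,\gamma_j)$. We have to bound $\Phi(1)$, where
\[
\Phi(g)=\int\prod_j\one_{\{M(\omega^j)=\gamma_j\}}\prod_{\{i,j\}\in\tau}A_{ij}\ e^{-gA(s)}\,\nu(d\omega).
\]
The integrand is set to zero, for all $g$, when $A(s)=+\infty$. By (A1) and \eqref{Jbound}, $\Phi$ is bounded and continuous in the strip $0\le\re g\le p$, and analytic in its interior.

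\smallskip\noindent
\emph{The line $\re g=0$.} Here $|e^{-gA(s)}|\le1$. By \eqref{Jbound} and lemma \ref{free}(b),
\begin{equation}\label{left}
|\Phi(g)|\le J_\tau\,e^{-\kappa|M|}\big(8q\rho\,e^{2^{d+1}\kappa}\big)^Ne^{|X|}.
\end{equation}

\smallskip\noindent
\emph{The line $\re g=p$.} Here we must keep the cancellations due to the statistics. For each $a\in\supp\gamma_j$ write
\[
\one_{\{M(\omega^j)_a=M_a\}}=\one_{\{M(\omega^j)_a\le M_a\}}-\one_{\{M(\omega^j)_a\le M_a-1\}}.
\]
This turns $\Phi(g)$ into a signed sum of $2^{|X|}$ integrals, each restricted to an event of the form $\{M(\omega^j)\le\gamma_j'\text{ for all }j\}$ with $\gamma_j'\le\gamma_j$. Fix one of them. Let $\Omega\subset\Lambda^N$ be the set of configurations in which, for all $j$ and $a$, the cell $a$ contains at most $(\gamma'_j)_a$ particles of group $j$. The event holds if and only if $\omega(t)\in\Omega$ for almost every $t$. Up to a sign, our integral is therefore the mixed derivative $\prod_{\{i,j\}\in\tau}\partial/\partial\zeta_{ij}$ at $\zeta=0$ of the entire function
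\[
\int e^{-\int_0^\beta U_\zeta(\omega(t))dt}\,\nu(d\omega),\qquad
U_\zeta=\begin{cases}gV(s)+\sum_{\{i,j\}\in\tau}\zeta_{ij}V_{ij}&\text{on }\Omega,\\ +\infty&\text{off }\Omega.\end{cases}
\]
Take $|\zeta_{ij}|=1/(\beta J(\gamma_i,\gamma_j))$. By \eqref{Jbound}, $\re U_\zeta\ge pV(s)-(k-1)/\beta$ almost everywhere on $\Omega$. Let $U_\Omega$ be $0$ on $\Omega$ and $+\infty$ elsewhere. Functions supported in $\Omega$ have the support property required in lemma \ref{inherit}, so
\[
T+\re U_\zeta\ge\delta T+U_\Omega-\frac p\lambda B(\lambda)N-\frac{k-1}\beta .
\]
The operator $\delta T+U_\Omega$ is a sum of terms acting on the separate groups. By lemma \ref{complex}, the min-max principle and lemma \ref{free}(a), the entire function is bounded on this torus by
\[
2^N\,e^{k-1}\,e^{p\beta B(\lambda)N/\lambda}\,(2q\rho)^Ne^{|X|}.
\]
Cauchy's estimate for the mixed derivative gives a further factor $J_\tau$. Hence
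\begin{equation}\label{right}
|\Phi(g)|\le J_\tau\,2^{|X|}e^{k-1+|X|}(4q\rho)^Ne^{p\beta B(\lambda)N/\lambda}.
\end{equation}

\smallskip\noindent
\emph{Interpolation.} By the three lines theorem, $|\Phi(1)|$ is at most the right side of \eqref{left} to the power $\theta$ times the right side of \eqref{right} to the power $1/p$. Using $k\le|X|\le|M|$, $\theta\kappa=L$ and \eqref{par3}, we get
\[
|\Phi(1)|\le J_\tau\big(2e^{2-L}\big)^{|M|}\Big(8q\rho\,e^{2^{d+1}L+\beta B(\lambda)/\lambda}\Big)^N
=J_\tau\big(2e^{2-L}\big)^{|M|}(2q\,r_0)^{-N}.
\]
Multiply by $r_0^N$ and sum over the $\n^j$. Each group gives a factor at most $\sum_{n\ge1}q^n(2q)^{-n}=1$. Integrating over $s$ and summing over $\tau$ gives \eqref{majorant}.
\end{proof}

\subsection{Rooted trees and convergence}

\begin{proposition}\label{sum}
For every non empty finite $G$,
\[
\sum_{M:\ \supp M\cap G\ne\emptyset}\bar\xi(M)\,e^{(3^d+1)|M|}\le(1+1/F)^{|G|}-1 .
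\]
\end{proposition}

\begin{proof}
By \eqref{par1}, $2e^{2-L}e^{3^d+1}=y:=1/(4eF)$. Define $F_{ab}=1$ if $|a-b|_\infty=1$, $F_{ab}=\beta J_{ab}$ if $|a-b|_\infty\ge2$, and $F_{aa}=0$. Then $\sum_bF_{ab}\le F$.

Fix $M$. Exactly one of its components meets $G$. In the support of this component choose a spanning forest, made of edges with $|a-b|_\infty=1$, in which each tree contains exactly one cell of $G$. In each other component choose a spanning tree made of such edges. Now expand each $J(\gamma_i,\gamma_j)$ in \eqref{majorant} as the sum \eqref{Jbound} over pairs of cells. Together with the chosen edges, each term gives a spanning forest of $\supp M$ with exactly one cell of $G$ in each tree. Different terms give different forests. Since the chosen edges have $F_{ab}M_aM_b\ge1$,
\[
\bar\xi(M)e^{(3^d+1)|M|}\le\sum_{\text{forests}}\ \prod_{a\in\supp M}y^{M_a}\prod_{\{a,b\}\in\text{forest}}F_{ab}M_aM_b .
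\]
We sum over $M$ and drop the condition that different trees are disjoint. This gives the bound $(1+t)^{|G|}-1$, where $t$ is the total weight of the trees rooted at a given cell $a$, summed over the multiplicities of their vertices.

We bound $t$ by iteration on the height, as in \cite{FP}. Let $t_n$ be the weight of the trees of height at most $n$, with an extra factor $M_a\geq1$ at the root, and let $t_{-1}=0$. Removing the root gives
\[
t_n\le\sum_{m\ge1}m\,y^m\prod_b(1+mF_{ab}t_{n-1})\le\sum_{m\ge1}m\,\big(ye^{Ft_{n-1}}\big)^m .
\]
If $t_{n-1}\le1/F$, the right side is at most $\sum_mm(4F)^{-m}\le4/(9F)$. By induction $t_n\le 1/F$ for all $n$, and so $t\le1/F$.
\end{proof}

\subsection{End of the proof of theorem 1}

\noindent\emph{Parts (i) and (ii).} Take $G=\emptyset$. The links are the same as for $G=\{a\}$, so proposition \ref{sum} gives $\sum_{M:M_a\ge1}\bar\xi(M)e^{|M|}\le1/F\le3^{-d}$. A profile incompatible with $M$ contains one of at most $3^d|M|$ cells. Therefore
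\begin{equation}\label{KP}
\sum_{M'\text{ incompatible with }M}\bar\xi(M')e^{|M'|}\le|M| .
\end{equation}
This is the Koteck\'y--Preiss condition \cite{KP} for the hard core gas \eqref{gas}. We recall its consequence (see \cite{FP} or \cite[Theorem 1]{Pr}). Let $\varphi(M_1,\dots,M_n)$ be the Ursell function of this gas, defined as in \eqref{ursell} with edge factors $-1$ for incompatible pairs and $0$ otherwise. Then \eqref{KP} implies
\[
\sum_{n\ge0}\frac1{n!}\sum_{M_1,\dots,M_n}|\varphi(M,M_1,\dots,M_n)|\prod_i\bar\xi(M_i)\le e^{|M|}.
\]
For a sequence $C=(M_1,\dots,M_n)$ put $\xi_\Lambda(C)=\frac1{n!}\varphi(C)\prod_i\xi_\Lambda(M_i)$ and $\supp C=\bigcup_i\supp M_i$. Define $\bar\xi(C)$ in the same way, with $|\varphi|$ and $\bar\xi$. Then
\begin{equation}\label{clusters}
\log\Xi_\Lambda=\sum_C\xi_\Lambda(C),\qquad
\sum_{C:\ a\in\supp C}\bar\xi(C)\le\sum_{M:M_a\ge1}\bar\xi(M)e^{|M|}\le1 .
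\end{equation}
Only cells meeting $\Lambda$ contribute, so $\|\log\Xi_\Lambda\|$ is at most the number of these cells. Exponentiating, $\|\Xi_\Lambda\|$ is finite too. This proves (i).

Next write $\log\Xi_\Lambda=\sum_af_{\Lambda,a}$, where $f_{\Lambda,a}=\sum_{C:a\in\supp C}\xi_\Lambda(C)/|\supp C|$ has norm at most $1$. When $D(\supp C)\subset\Lambda$, the weight $\xi_\Lambda(C)$ does not depend on $\Lambda$ and is invariant under translations of the cells. By \eqref{clusters} there is therefore a series $f$, with $\|f\|\le1$, such that $\|f_{\Lambda,a}-f\|\to0$ uniformly as the distance from the cell $a$ to the complement of $\Lambda$ diverges. Along a van Hove sequence $|\Lambda|^{-1}\log\Xi_\Lambda\to\ell^{-d}f$ in norm. Since $\ell\ge1$, this proves (ii).

\medskip\noindent\emph{Part (iii).} Now let $G\neq\emptyset$. The activities of the profiles avoiding $G$, and the compatibility among them, do not depend on $G$ or $Y$. A compatible family contains at most one profile meeting $G$. Let $\Xi_\Lambda[X]$ be the sum \eqref{gas} for $G=\emptyset$, restricted to profiles avoiding $X$. Let $\widehat M$ be the union of $G$ and of the cells $b$ with $|a-b|_\infty\le1$ for some $a\in\supp M$. Then
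\begin{equation}\label{ratio}
\frac{\Xi_\Lambda(z,Y)}{\Xi_\Lambda}=\frac{\Xi_\Lambda[G]}{\Xi_\Lambda}
+\sum_{M:\ \supp M\cap G\neq\emptyset}\xi_\Lambda(M)\,\frac{\Xi_\Lambda[\widehat M]}{\Xi_\Lambda}.
\end{equation}
We have $\Xi_\Lambda[X]/\Xi_\Lambda=\exp\{-\sum_{C:\,\supp C\cap X\ne\emptyset}\xi_\Lambda(C)\}$. By \eqref{clusters} this has norm at most $e^{|X|}$ and converges as $\Lambda\uparrow\R^d$. Since $|\widehat M|\le|G|+3^d|M|$, propositions \ref{main} and \ref{sum} provide a summable majorant for \eqref{ratio}, independent of $\Lambda$ and $Y$. So \eqref{ratio} converges as $\Lambda\uparrow\R^d$, uniformly in $|z|\le r_0$ and in $Y$.

Take $Y_\sigma=\sum_{j:\sigma_j=\sigma}t_j|f_j\rangle\langle h_j|$, with small complex $t_j$ and with $D(G)$ containing all the supports. The derivative $\partial_{t_1}\cdots\partial_{t_k}K$ at $t=0$ is the product of creation and annihilation operators in (iii). Cauchy's formula in the $t_j$ gives the convergence of its expectation.

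Finally let $Y_\sigma=t|f\rangle\langle h|$ with $|t|\le1$ and $f,h$ as in the last assertion. Then \eqref{schur} holds and we can take $|G|\le2^{d+1}$. In the part of $\xi_\Lambda(M)$ linear in $t$, exactly one factor $Y$ of \eqref{nu} is used. The paths in the corresponding cycle of $\pi$ form a continuous curve in $D(M)$ joining the two unit cubes. So this linear part vanishes unless $|M|\ge D/(\sqrt d\,\ell)$. In any case it is at most $\bar\xi(M)$, by Cauchy's estimate. From \eqref{ratio} and proposition \ref{sum},
\[
|\langle\aop^*_\sigma(f)\aop_\sigma(h)\rangle_\Lambda|\le(2e)^{2^{d+1}}e^{-D/(\sqrt d\,\ell)}.
\]
This completes the proof. \qed

\section{Proof of theorem 2}

The lower bounds follow from theorem 1. For the upper bounds fix $\mu>\mu'>-B$.

By the definition of $B$ there are $\n$ and a normalized $\Psi\in\HH_\n(\R^d)$ with $\langle\Psi,(H-\mu'N)\Psi\rangle=-2e_0<0$. After a smooth cutoff we may assume that $\Psi$ has compact support. Place copies of $\Psi$ at points of $h\Z^d$. If $h$ is large, the supports are disjoint, and by (A2) the interaction of one copy with all the others is at most $N^2\sum_{j\in\Z^d\setminus\{0\}}\psi(h|j|/2)\le e_0$. As in lemma \ref{inherit}, imposing the statistics on a product of copies does not change its energy. So there is $c_0>0$ such that, for all large cubes $\Lambda$ and all $\beta$,
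\begin{equation}\label{lower}
\log\Xi_\Lambda(\beta,e^{\beta\mu'})\ge c_0\,\beta|\Lambda| .
\end{equation}

Fix $\beta_1>0$ and put $P_\Lambda=(\beta_1|\Lambda|)^{-1}\log\Xi_\Lambda(\beta_1,e^{\beta_1\mu})$. Since $\sum x_i^t\le(\sum x_i)^t$ for $t\ge1$ and $x_i\geq0$, we have for $\beta\ge\beta_1$
\[
|\Xi_\Lambda(\beta,z)|\le\Xi_\Lambda(\beta,e^{\beta\mu})\le e^{\beta|\Lambda|P_\Lambda}\qquad(|z|\le e^{\beta\mu}).
\]
Suppose that $R_\Lambda(\beta)>e^{\beta\mu}$. Then $\log\Xi_\Lambda$ is analytic in this closed disc, vanishes at $0$, and has real part at most $\beta|\Lambda|P_\Lambda$. The Borel--Carath\'eodory inequality at $z=e^{\beta\mu'}$, together with \eqref{lower}, gives
\begin{equation}\label{BC}
c_0\le\frac{2P_\Lambda}{e^{\beta(\mu-\mu')}-1}.
\end{equation}

Fix one large cube, and suppose that $R_\Lambda(\beta)>e^{\beta\mu}$ for arbitrarily large $\beta$. Choosing $\beta_1$ among these values makes $P_\Lambda$ finite, and then \eqref{BC} fails for large $\beta$. Hence $R_\Lambda(\beta)\le e^{\beta\mu}$ for all large $\beta$. Letting $\mu\downarrow-B$ proves \eqref{sharp}.

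Under the additional hypothesis take $\beta_1=1$. Then $P_\Lambda$ is bounded uniformly over large cubes, so for large $\beta$ the inequality \eqref{BC} fails for all of them at once. This proves the second assertion. \qed

\section{Examples}

\noindent{\bf Matter with power law screening.} Let $d=3$, and let species $\sigma$ have charge $e_\sigma$. Suppose that all negatively charged species are fermions. The nuclei may have either statistics. Take
\[
v_{\sigma\sigma'}(x)=e_\sigma e_{\sigma'}\Big[\frac{e^{-|x|}}{|x|}+\frac1{(1+|x|^2)^{s/2}}\Big],\qquad s>3 .
\]
Assumptions (A1) and (A2) hold. With the Yukawa term alone, the Hamiltonian is known to be stable for all values of the masses and charges (see \cite{BrF2,CLY}). The second term is a positive mixture of Gaussians, hence positive definite, so it contributes at least $-\frac12\sum_ie_{\sigma_i}^2$ to $V$. Thus (A3) holds and theorems 1 and 2 apply.

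When charges of both signs are present, $B_{\rm cl}=\infty$ and the results of \cite{G1,PU} do not apply. Neither do those of \cite{BrF1,BrF2}, because of the tail. For pure Yukawa matter, our theorems extend the convergence proved in \cite{BrF2} to the optimal range $\mu<-B$ at low temperature.

\medskip\noindent{\bf Attractive fermions in low dimension.} Let all species be fermionic, and let the potentials be bounded and satisfy (A2), with arbitrary sign. Let $N_j$ be the number of particles in the unit cube with corner $j\in\Z^d$. Then $V\ge-C_v\sum_jN_j^2$, while Neumann bracketing and the Pauli principle give $T\ge c\sum_j(N_j-q)_+^{1+2/d}$. So (A3) holds for all such potentials if $d=1$, and for sufficiently weak ones if $d=2$. This includes purely attractive power law potentials, which are classically unstable.

\medskip\noindent{\bf Classically stable potentials.} If $B_{\rm cl}<\infty$, as for the Lennard-Jones potential, then (A3) holds for every $\lambda_0$ and $B\le B_{\rm cl}$. Theorem 1 replaces the factor $e^{-\beta B_{\rm cl}}$ in the bounds of \cite{PU} by $e^{-\beta B}$. In particular, if the zero point motion prevents every cluster from binding, then $B=0$ and the series converges in a disc whose radius is only polynomially small in $\beta$, even though $B_{\rm cl}>0$.

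\end{document}
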